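\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{problem}[proposition]{Problem}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Stabilizing numbers and the 4-genus]{How many copies of $S^2\times S^2$ does it take to slice a link?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57K40}

\begin{abstract}
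The stabilizing number $\sn(L)$ counts the $S^2\times S^2$ summands that must be added to the 4-ball before a link $L$ bounds disjoint null-homologous disks. In 2020, Conway and Nagel proved that the stabilizing number of a knot, when defined, is at most its 4-genus, and asked whether the same holds for links. We show that it fails for every number of components greater than one, and exhibit links with 4-genus $g$ and stabilizing number $2g$ for all $g$. We then adapt an idea from the study of crossing changes and link homotopy to repair the inequality: an $n$-component stably slice link satisfies $\sn(L)\le g_4(L)+n^2$. A count of 4-vertex subgraphs shows that a quadratic error term is necessary. All results hold in both the smooth and topological categories.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Adding copies of $S^2\times S^2$ to the 4-ball makes it easier for a link to bound disks. Write $X_k=D^4\#k(S^2\times S^2)$. A link $L$ in $S^3$ is \emph{stably slice} if, for some $k$, its components bound disjoint disks in $X_k$, each trivial in $H_2(X_k,\partial X_k)$. The least such $k$ is the \emph{stabilizing number}, $\sn(L)$. By work of Schneiderman \cite{Sch}, a link is stably slice exactly when its linking numbers, triple linking numbers, mod 2 Sato-Levine invariants and the Arf invariants of its components all vanish.

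Instead of enlarging the 4-ball, one can add handles to the disks. The \emph{4-genus}, $g_4(L)$, is the least total genus of disjoint oriented surfaces in $D^4$, one bounded by each component of $L$. Both invariants have a smooth and a locally flat version, and each of our results may be read in either category. Conway and Nagel, who introduced the stabilizing number, showed that for knots one summand does the work of one handle.

\begin{theorem*}[\cite{CN}]
If $K$ is a stably slice knot, then $\sn(K)\le g_4(K)$ in the locally flat category.
\end{theorem*}

They close their introduction with three questions, of which this is the first.

\begin{problem}[\cite{CN}]\label{prob: main}
Is $\sn(L)\le g_4(L)$ for stably slice links with more than one component?
\end{problem}

Their lower bound on $\sn(L)$ from multivariable signatures and nullities is also a lower bound on $g_4(L)$, so it cannot decide the matter. We know of no other work on the problem. Our first result answers it negatively.

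\begin{theorem}\label{thm: double}
For every $g\ge1$ there is a stably slice $2g$-component link $L$ with $g_4(L)=g$ and $\sn(L)=2g$.
\end{theorem}

When $g=1$, the link is a $(2,4)$-torus link with one component replaced by an untwisted Whitehead double. With the inequality gone, it is not evident that the 4-genus controls the stabilizing number at all. The proof for knots surgers curves on a minimal surface. For links these curves can link the other surfaces arbitrarily often, and then the resulting disks are not null-homologous. We show that this linking can be cancelled at a cost which does not depend on its size.

\begin{theorem}\label{thm: upper}
If $L$ is a stably slice $n$-component link and $g=g_4(L)$, then
\[\sn(L)\le g+\min(n,g)\cdot\min(n,3g).\]
\end{theorem}

Thus
\[D_n:=\max\{\sn(L)-g_4(L)\mid L\text{ is a stably slice $n$-component link}\}\]
is finite. We determine its order of growth.

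\begin{theorem}\label{thm: main}
For all $n$, $\lfloor n/2\rfloor\le D_n\le n^2$. For all sufficiently large $n$, $D_n\ge n^2/500$. In particular, the inequality of Problem~\ref{prob: main} fails for every $n\ge 2$.
\end{theorem}

Our strategy comes from work of Bosman, Davis, Martin, Otto and Vance \cite{BDMOV}, which sharpens a theorem of Davis, Orson and Park \cite{DOP} and is extended in \cite{BDMV}. They show that the number of crossing changes needed to make a link homotopy trivial exceeds the sum of the absolute values of its linking numbers by at most $(n-1)(n-2)$. Their key idea is to collect all of the higher order linking into one commutator for each pair of components, since a commutator with a generator costs two crossing changes however complicated its other entry is. Here a handle plays the role of that commutator. One of its curves is a meridian, and the other absorbs as much linking as we please. As in \cite{BDMOV}, our quadratic lower bound records pairs of components in a graph and examines its 4-vertex subgraphs. A single $S^2\times S^2$ can serve many sublinks at once, however, so we need a dimension count in place of their Tur\'an-type theorem.

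We do not determine $D_n$ exactly for any $n\ge2$, and we leave the following question open.

\begin{problem}
Is $\sn(L)\le 2g_4(L)$ for every stably slice link?
\end{problem}

\subsection{Outline of the paper}
Section~\ref{sect: systems} records how disjoint surfaces link one another. Section~\ref{sect: upper} cancels this linking and proves Theorem~\ref{thm: upper}. In Section~\ref{sect: double} we combine the signature with a spin obstruction in a double cover to prove Theorem~\ref{thm: double}. Section~\ref{sect: large} gives the quadratic lower bound and completes the proof of Theorem~\ref{thm: main}.

\section{Surface systems}\label{sect: systems}

Links are ordered and oriented. For the foundations of the topological category, such as normal bundles and smoothing away from a point, see \cite{FQ,FNOP}.

\begin{definition}
A \emph{surface system} for $L=L_1\cup\dots\cup L_n$ in $X_k$ is a union $\Sigma$ of disjoint, properly embedded, compact, connected, oriented surfaces $\Sigma_i$ with $\partial\Sigma_i=L_i$, each trivial in $H_2(X_k,\partial X_k)$. Its \emph{genus} is the sum of their genera.
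\end{definition}

If $W$ is the exterior of $\Sigma$, then $H_1(W)=\Z^n$, with the meridians $e_1,\dots,e_n$ as a basis \cite[Section 3.1]{CN}. We frame each $\Sigma_i$ so that the push-off of every closed curve on $\Sigma_i$ has $i$'th coordinate zero. Push-off then defines a map $\lambda\colon H_1(\Sigma_i)\to\Z^n$, with coordinates $\lambda_1,\dots,\lambda_n$. Define $v_{ij}\in H_1(\Sigma_i)$ by $x\cdot v_{ij}=\lambda_j(x)$, so that $v_{ii}=0$, and put $t_{i;jk}=v_{ij}\cdot v_{ik}$. In a symplectic basis $\alpha_h,\beta_h$ of $H_1(\Sigma_i)$,
\begin{equation}\label{eqn: v and t}
\begin{aligned}
v_{ij}&=\sum_h\big(\lambda_j(\alpha_h)\beta_h-\lambda_j(\beta_h)\alpha_h\big),\\
t_{i;jk}&=\sum_h\big(\lambda_j(\alpha_h)\lambda_k(\beta_h)-\lambda_j(\beta_h)\lambda_k(\alpha_h)\big).
\end{aligned}
\end{equation}
The spin structure of $X_k$ and the framing give a spin structure on $\Sigma_i$. By \cite{Joh} it determines a function $q_i\colon H_1(\Sigma_i)\to\Z/2$ with $q_i(x+y)=q_i(x)+q_i(y)+x\cdot y$, which vanishes on a simple closed curve exactly when the induced spin structure on that curve bounds.

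We use the following standard fact twice.

\begin{lemma}\label{lem: spin}
Let $V$ be a compact connected spin 4-manifold, and let $f\colon V\to(S^1)^d$ be smooth on $\partial V$, where $y$ is a regular value. Give $C=f^{-1}(y)\cap\partial V$ the spin structure coming from its normal framing. If $d=1$, then $C$ has Arf invariant zero. If $d=2$, then $C$ has an even number of nonbounding components.
\end{lemma}
\begin{proof}
Homotope $f$ rel boundary to be constant, and different from $y$, near an interior point. Smooth the complement of that point and make $f$ transverse to $y$. Then $f^{-1}(y)$ is a compact spin manifold bounded by $C$.
\end{proof}

\begin{proposition}\label{prop: invariants}
For distinct $i,j,k$, the quantities
\begin{equation}\label{eqn: invariants}
t_{i;jk}+t_{j;ki}+t_{k;ij}\in\Z,\qquad q_i(v_{ij})+q_j(v_{ji})\in\Z/2,\qquad \Arf(q_i)\in\Z/2
\end{equation}
depend only on $L$. They vanish if $L$ is stably slice.
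\end{proposition}
\begin{proof}
Glue two surface systems along $(S^3,L)$, reversing the orientations on the second. This gives closed framed surfaces $F_i$ in a closed spin 4-manifold. The $i$'th coordinate defines a class $\phi_i$ in $H^1$ of the exterior of $F_i$. On $F_i\times S^1$ the class $\phi_i$ is pulled back from $S^1$, and the other $\phi_j$ are pulled back from $F_i$.

The class $\phi_i\phi_j\phi_k$ evaluates to zero on the boundary of the exterior of $F_i\cup F_j\cup F_k$. Up to sign, this evaluation is the difference between the two values of the first quantity. For the second, apply Lemma~\ref{lem: spin} to $(\phi_i,\phi_j)$ on the exterior of $F_i\cup F_j$. Here $C$ consists of a multicurve in $F_i$ dual to $\phi_j$ and a multicurve in $F_j$ dual to $\phi_i$. For the third, apply it to $\phi_i$ on the exterior of $F_i$, where $C=F_i$. All three quantities vanish for a system of disks.
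\end{proof}

These quantities are a form of Schneiderman's obstructions, although we will not need the identification. All of our examples come from the following construction.

\begin{definition}\label{defn: model}
Take a list of $g$ triples $(i_h;x_h,y_h)$, where $1\le i_h\le n$ and $x_h,y_h\in\Z^n$ have $i_h$'th coordinate zero. Let $U$ be an $n$-component unlink. In $S^3\setminus U$ choose disjoint punctured tori $T_h$, each a disk with two bands whose cores $\alpha_h,\beta_h$ satisfy $\alpha_h\cdot\beta_h=1$ and have vectors of linking numbers $x_h,y_h$ with $U$. Join each $\partial T_h$ to $U_{i_h}$ by an orientation-compatible band. These bands are to be disjoint, and to meet $U$ and the tori only at their ends. The resulting band sum is a \emph{model link} for the list.
\end{definition}

A model link bounds a smooth surface system of genus $g$ in $D^4$. Place the tori and the connecting bands at one level of a collar, continue inward with $U$, and cap $U$ with disks. Pushing $\alpha_h$ and $\beta_h$ inward carries them into a copy of $S^3\setminus U$. Hence $\lambda(\alpha_h)=x_h$ and $\lambda(\beta_h)=y_h$, and $q_{i_h}$ takes each core to its Seifert self-linking number mod 2.

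\section{Bounding the stabilizing number}\label{sect: upper}

In this section we prove the following.

\begin{theorem}\label{thm: precise upper}
Suppose that an $n$-component link $L$ bounds a surface system of genus $g$ in $D^4$, that exactly $m$ of the surfaces have positive genus, and that the quantities \eqref{eqn: invariants} vanish. Put $\rho=\min(n,m+2g)$. Then $L$ is stably slice and $\sn(L)\le g+m\rho$. If $m=1$, then $\sn(L)\le g+\rho-1$.
\end{theorem}

Since $m\le\min(n,g)$, Theorem~\ref{thm: upper} follows from this and Proposition~\ref{prop: invariants}. The proof needs two lemmas. The first is the surgery that Conway and Nagel use for knots \cite[Section 5]{CN}.

\begin{lemma}\label{lem: surgery}
Let $\Sigma\subset D^4$ be a surface system for $L$ of genus $g$. Suppose that for each $i$ the classes $v_{ij}$ span an isotropic direct summand $I_i$ of $H_1(\Sigma_i)$, that $q_i$ vanishes on $I_i$, and that $\Arf(q_i)=0$. Then $\sn(L)\le g$.
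\end{lemma}
\begin{proof}
The form $q_i$ descends to the unimodular symplectic lattice $I_i^\perp/I_i$, where it still has Arf invariant zero and so vanishes on a Lagrangian summand. The preimage of this summand is a Lagrangian summand of $H_1(\Sigma_i)$ on which $q_i$ vanishes. It lies in $I_i^\perp$, so $\lambda$ vanishes on it as well. Represent a basis of it by disjoint simple closed curves.

Each of these $g$ curves $\gamma$ has a neighborhood $\gamma\times[-1,1]\times D^2$, given by the framing, which meets $\Sigma$ in $\gamma\times[-1,1]\times\{0\}$. Replace the neighborhood by $D^2\times\partial([-1,1]\times D^2)$ and the annulus by $D^2\times\{\pm1\}\times\{0\}$. This turns every $\Sigma_i$ into a disk. Surgery on $g$ circles in $D^4$ adds $g$ summands, each an $S^2$-bundle over $S^2$. Since $q_i(\gamma)=0$, the result is spin, and so it is $X_g$.

The new exterior is the old one with copies of $D^2\times[-1,1]\times S^1$ attached. Since $\lambda(\gamma)=0$, the meridians remain linearly independent in its first homology. Every closed oriented surface in $X_g$ therefore has intersection number zero with each disk, and by duality the disks are null-homologous.
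\end{proof}

The second lemma is our counterpart to the commutators of \cite{BDMOV}. It adds at most one handle to each surface, whatever the size of the integers $N_{ij}$. The tori in it generalize the Hopf 2-links of link bordism theory \cite{San,CKSS}.

\begin{lemma}\label{lem: absorb}
Let $\Sigma$ be a surface system for $L$ and let $S\subset\{1,\dots,n\}$. Let $f\in\Z^n$ have $i$'th coordinate zero for all $i\in S$, and let integers $N_{ij}=N_{ji}$ be given for distinct $i,j\in S$. One can add a handle to each $\Sigma_i$ with $i\in S$, leaving $\lambda$ and $q_i$ unchanged on the old classes, so that the new symplectic pair $c_i,b_i$ satisfies
\[\lambda(c_i)=f,\qquad \lambda(b_i)=\sum_{j\in S\setminus\{i\}}N_{ij}e_j,\qquad q_i(c_i)=1.\]
\end{lemma}
\begin{proof}
Embed $S^1\times D^3$ in the exterior of $\Sigma$ with core in the class $f$. Of the two framings of the core, choose the one which makes its spin structure nonbounding. Choose a link $\bigcup_{i\in S}J_i$ in $D^3$, and join the torus $S^1\times J_i$ to $\Sigma_i$ by an orientation-compatible tube. The torus bounds the product of $S^1$ with a Seifert surface, so it is null-homologous and has linking number zero with all curves on the old surfaces.

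Let $c_i=S^1\times\{\mathrm{pt}\}$ and $b_i=\{\mathrm{pt}\}\times J_i$, and push them off using the Seifert framing of $J_i$. The curve $c_i$ links the old surfaces according to $f$ and links none of the tori. Its normal framing is constant in $D^3$, so $q_i(c_i)=1$. The curve $b_i$ links neither the old surfaces nor $S^1\times J_i$. Its linking number with $S^1\times J_j$ is $\epsilon\lk(J_i,J_j)$, for a sign $\epsilon$ independent of $i$ and $j$. It suffices to take $\lk(J_i,J_j)=\epsilon N_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: precise upper}]
Order the components so that $\Sigma_{m+1},\dots,\Sigma_n$ are disks. They will remain disks throughout. Put $f_i=e_i$ for $i\le m$. The images of the maps $\lambda$ span a lattice of rank at most $2g$. So there is a basis $f_{m+1},\dots,f_n$ of $\langle e_{m+1},\dots,e_n\rangle$ for which these images lie in $\langle f_1,\dots,f_\rho\rangle$.

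From now on we define $\lambda_j$, $v_{ij}$ and $t_{i;jk}$ using the basis $f_1,\dots,f_n$. The quantities \eqref{eqn: invariants} still vanish for every system whose last $n-m$ surfaces are disks. Indeed, the new $v_{ik}$ with $k>m$ are linear combinations of the old ones with $k>m$, with coefficients independent of $i$. For $i,j\le m<k$ the first identity is linear in the pair $(v_{ik},v_{jk})$. The other identities affected by the change say that the $v_{ik}$ with $k>m$ span an isotropic subgroup on which $q_i$ vanishes, and this does not depend on the basis.

We first make every $t_{i;jk}$ zero. For each $k\le\rho$, apply Lemma~\ref{lem: absorb} with $f=f_k$, with $S=\{1,\dots,m\}\setminus\{k\}$, and with integers $N^k_{ij}$ still to be chosen. Put $N^k_{ij}=0$ when $i>m$ or $j>m$. By \eqref{eqn: v and t}, for distinct $i,j,k\le\rho$ these handles increase $t_{i;jk}$ by $N^j_{ik}-N^k_{ij}$. For $i<j<k\le\rho$ choose
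\[N^i_{jk}=0,\qquad N^j_{ik}=t_{k;ij},\qquad N^k_{ij}=-t_{j;ki}.\]
This respects our convention, since $t_{k;ij}=0$ for $k>m$ and $t_{j;ki}=0$ for $j>m$. The new values of $t_{j;ki}$ and $t_{k;ij}$ are zero, and the new value of $t_{i;jk}$ is $t_{i;jk}+t_{k;ij}+t_{j;ki}=0$.

For each $i\le m$, the classes $v_{ij}$ now span an isotropic subgroup $I_i$. Only those with $j\le\rho$ and $j\ne i$ are nonzero. The curve $c_i$ added at stage $k$ has $c_i\cdot v_{ij}=\delta_{jk}$, so $I_i$ is a direct summand.

Next we make every $q_i(v_{ij})$ zero. By Proposition~\ref{prop: invariants}, the new system has $q_i(v_{ij})=q_j(v_{ji})$, and this is zero if $j>m$. If $m=1$ there is nothing to do. Otherwise apply Lemma~\ref{lem: absorb} with $f=0$, $S=\{1,\dots,m\}$ and $N_{ij}\in\{0,1\}$ congruent to $q_i(v_{ij})$. This replaces $v_{ij}$ by $v_{ij}-N_{ij}c_i$, on which $q_i$ vanishes. These classes still span an isotropic direct summand.

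We have added $m(\rho-1)$ handles in the first step and, unless $m=1$, another $m$ in the second. The Arf invariants still vanish by Proposition~\ref{prop: invariants}, so Lemma~\ref{lem: surgery} completes the proof.
\end{proof}

\section{Computing some stabilizing numbers: The proof of Theorem~\ref{thm: double}}\label{sect: double}

The links of Theorem~\ref{thm: double} are split unions of copies of a single link.

\begin{example}\label{ex: J}
Let $T$ be the standard genus one Seifert surface for the unknot whose bands have cores $\alpha$ and $\beta$ with self-linking numbers $0$ and $1$. Let $c$ be a small circle around the $\alpha$ band, and let $B$ be a thin M\"obius band with core $c$ and one half twist. Put $J=\partial T\cup\partial B$, oriented so that $\lk(\alpha,\partial B)=2$.

Since $\partial B$ is unknotted, $J$ is a model link for the single triple $(1;2e_2,0)$. Its surface system has $q_1(\alpha)=0$, $q_1(\beta)=1$ and $v_{12}=2\beta$. The quantities \eqref{eqn: invariants} therefore vanish, and Theorem~\ref{thm: precise upper} gives $\sn(J)\le2$ smoothly.

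We compute the signature $\sigma(J)$ from the Gordon-Litherland form $G$ of $T\cup B$ \cite{GL}. Tubing $T$ to $B$ only adds a class to the radical. Choose the half twist so that $G(c,c)=-1$. Up to the signs of the basis elements $\alpha,\beta,c$,
\[G=\begin{pmatrix}0&1&2\\1&2&0\\2&0&-1\end{pmatrix},\quad\text{which is congruent to}\quad\begin{pmatrix}4&1\\1&2\end{pmatrix}\oplus(-1).\]
Thus $G$ has signature $1$. As $T$ is orientable and $J$ has linking number zero, the Euler number correction equals that of $B$ alone. This is $+1$, because $\partial B$ has signature zero. Hence $\sigma(J)=2$.
\end{example}

The signature alone gives only $\sn(J)\ge1$. We will see that if this bound were sharp, then so much cohomology would extend over a double cover that $q_1(\beta)$ would have to vanish.

Let $Y$ be a compact connected manifold or graph with $H_1(Y)=\Z^n$, with a basis of meridians. Write $\wt Y$ for the double cover in which no meridian lifts to a loop. Write $H_i^-(Y)$ for the $(-1)$-eigenspace of the deck transformation on $H_i(\wt Y;\mathbb Q)$, and $b_i^-(Y)$ for its dimension. Let $\Gamma$ be a wedge of $n$ circles, so that $H_1(\wt\Gamma)=\Z^{2n-1}$ and $b_1^-(\Gamma)=n-1$.

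\begin{lemma}\label{lem: odd index}
If $\Gamma\to Y$ sends the circles to the meridians, then $H_1(\wt\Gamma)\to H_1(\wt Y)$ has finite cokernel of odd order. Consequently $b_1^-(Y)\le n-1$, and $H^1(\wt Y;\Z)\otimes\Z/2\to H^1(\wt\Gamma;\Z/2)$ is injective.
\end{lemma}
\begin{proof}
Pass to the mapping cylinder. Then $H_1(Y,\Gamma;\Z/2)=0$, so the transfer sequence gives $H_1(\wt Y,\wt\Gamma;\Z/2)=0$. This proves the first claim, and the others follow.
\end{proof}

We use the 4-dimensional description of the signature. If $W$ is the exterior of a surface system for $L$ in $X_k$, then the intersection form on $H_2^-(W)$ has signature $\pm\sigma(L)$. This is the case $\omega=(-1,\dots,-1)$ of \cite[Theorem 4.7]{DFL}; see \cite[Section 3.1]{CN} for the topological category. The next lemma is the usual Euler characteristic argument, as in \cite{KT,CN}, with its error terms retained.

\begin{lemma}\label{lem: signature}
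Let $E$ be the exterior of an $n$-component link $L$, and let $W$ be the exterior of a surface system of genus $h$ in $X_k$. Then $b_1^-(W)\le b_1^-(E)\le n-1$, and
\[|\sigma(L)|\le 2k+2h-(n-1)+2b_1^-(W)-b_1^-(E).\]
\end{lemma}
\begin{proof}
The groups $H^-_*$ vanish for each $\Sigma_i\times S^1$ and for its boundary, since the circle factor does not lift. Thus $H_1^-(\partial W)=H_1^-(E)$. Mapping $\Gamma$ into $E$ and applying Lemma~\ref{lem: odd index}, we see that this group has dimension at most $n-1$ and surjects onto $H_1^-(W)$. By duality $b_3^-(W)=0$, and $b_0^-(W)=b_4^-(W)=0$ as well. Since $\chi(W)=1+2k-n+2h$,
\[b_2^-(W)=2k+2h-(n-1)+b_1^-(W).\]
By the sequence of the pair $(W,\partial W)$, the intersection form on $H_2^-(W)$ has nullity $b_1^-(E)-b_1^-(W)$. Subtracting gives its rank, which is at least $|\sigma(L)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: double}]
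Let $L$ be the split union of $g$ copies of $J$, the $h$'th copy being $L_{2h-1}\cup L_{2h}$. Then $n=2g$ and $\sigma(L)=2g$. Boundary connected sums give $\sn(L)\le2g$ and a genus $g$ system $\Sigma\subset D^4$, both smoothly. Lemma~\ref{lem: signature} shows that $g_4(L)=g$. Applied to the exterior $W$ of $\Sigma$, it also forces $b_1^-(W)=b_1^-(E)=n-1$.

Let $W'$ be the exterior of any locally flat system of disks for $L$ in $X_k$, and write $b_1^-(W')=n-1-\delta$. Lemma~\ref{lem: signature} gives $k\ge g+\delta$. It remains to show that $\delta\ge g$.

The manifold $V=W\cup_E-W'$ is spin, and $H_1(V)=\Z^n$. By the Mayer-Vietoris sequence $b_1^-(V)\ge n-1-\delta$, so $b_1(\wt V)\ge 2n-1-\delta$. By Lemma~\ref{lem: odd index}, the image of $H^1(\wt V;\Z)$ in $H^1(\wt\Gamma;\Z/2)$ has codimension at most $\delta$.

Let $m_j\subset\wt\Gamma$ be the preimage of the $j$'th circle. These $n$ cycles share no edges, so they are independent mod 2. The alternating form
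\[\omega(u,w)=\sum_{h=1}^g\big(u(m_{2h-1})w(m_{2h})-u(m_{2h})w(m_{2h-1})\big)\]
on $H^1(\wt\Gamma;\Z/2)$ therefore has rank $2g$, and its isotropic subspaces have codimension at least $g$. It suffices to prove that $\omega(u,w)=0$ for all $u,w\in H^1(\wt V;\Z)$.

The boundary of $V$ consists of $g$ copies of $S^2\times S^1$ and the manifolds $F_h\times S^1$, where $F_h$ is a torus carrying copies $\alpha_h,\beta_h$ of $\alpha,\beta$. The inward push-offs of these two curves lie in a 3-ball which contains $U_{2h}$ and misses the rest of the unlink $U$. The complement of $U_{2h}$ in this ball has fundamental group $\Z$. So in $V$ the curve $\beta_h$ is null-homotopic, and $\alpha_h$ is freely homotopic to the square of a meridian of $L_{2h}$. Hence the cover of $F_h\times S^1$ is $F_h\times\wt{S^1}$, and its curves $\wt{S^1}$, $\alpha_h$, $\beta_h$ represent $m_{2h-1}$, $m_{2h}$, $0$ in $H_1(\wt V)$.

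Represent $(u,w)$ by a map $\wt V\to S^1\times S^1$ which is linear on each 3-torus $F_h\times\wt{S^1}$ and factors through a circle on the other boundary components. The preimage in $\partial\wt V$ of a generic point consists of
\[|u(m_{2h-1})w(m_{2h})-u(m_{2h})w(m_{2h-1})|\]
parallel copies of $\beta_h$ for each $h$, with translation-invariant framings. All are nonbounding, because $q_{2h-1}(\beta_h)=1$. By Lemma~\ref{lem: spin} their number is even, which says that $\omega(u,w)=0$. Thus $\delta\ge g$ and $k\ge2g$.
\end{proof}

\section{Links with large stabilizing number}\label{sect: large}

The argument above gains at most $\delta\le n-1$ over the signature bound, so a quadratic gap needs a different obstruction. We associate a polynomial to each stably slice link. Each copy of $S^2\times S^2$ contributes one product to it, while each handle can be made to contribute nearly two.

\subsection{A polynomial invariant}
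For $u,w\in\Z^n$ put $p_{ij}=u_iw_j-u_jw_i$. The $p_{ij}$ with $i<j$ are a basis for the alternating forms in $(u,w)$, and we index them by the edges of the complete graph on $\{1,\dots,n\}$. For $x,y\in\Z^n$ write $x\wedge y=\sum_{i,j}x_iy_jp_{ij}$.

Let $W$ be the exterior of a system of disks for $L$ in $X_k$. We recover $X_k$ by attaching 2-handles along the meridians, which form a basis of $H_1(W)$. So $H_2(W)\cong H_2(X_k)$ has a hyperbolic basis $a_1,b_1,\dots,a_k,b_k$. For $u,w\in H^1(W)=\Z^n$ define
\[Q_L(u,w)=\sum_{s=1}^k\langle u\cup w,a_s\rangle\langle u\cup w,b_s\rangle.\]
This polynomial repackages the Sato-Levine invariants of $L$ and its cables \cite{Coc}. Compare \cite{CT}, where these invariants are related to the intersection form of a 4-manifold containing slice disks. We need only the following.

\begin{proposition}\label{prop: Q}
The polynomial $Q_L$ depends only on $L$. In particular, if $\sn(L)\le k$, then $Q_L$ is a sum of $k$ products of two alternating forms.
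\end{proposition}
\begin{proof}
Let $W'$ and $a_s',b_s'$ be a second choice. Both $W$ and $W'$ are bounded by the zero surgery $M$ on $L$, and $H_1(M)$ maps isomorphically to $H_1(W)$ and $H_1(W')$. As both intersection forms are nondegenerate, $H_2(M)$ maps trivially to $H_2(W)$ and $H_2(W')$. So $u$ and $w$ extend over $Z=W\cup_M-W'$, and $H_2(Z)$ is the orthogonal sum of $H_2(W)$ and $H_2(-W')$. For $y=u\cup w$ we have $y\cup y=0$, and therefore
\[0=\langle y\cup y,[Z]\rangle=2\sum_s\langle y,a_s\rangle\langle y,b_s\rangle-2\sum_s\langle y,a'_s\rangle\langle y,b'_s\rangle.\qedhere\]
\end{proof}

Rerouting a band of a model link does not change the genus of its surface system, but it can change $Q_L$ a great deal.

\begin{lemma}\label{lem: reroute}
Let $L$ be a stably slice model link for a list containing $(i;x,y)$. Let $z\in\{x,y\}$, and let $B$ be an integral alternating form. There is a stably slice model link $L'$ for the same list with $Q_{L'}=Q_L+(e_i\wedge z)B$.
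\end{lemma}
\begin{proof}
We treat $z=y$; the other case is symmetric. Let $T$ be the torus for $(i;x,y)$, with cores $\alpha,\beta$. Let $K$ be the union of $U$, all the tori and the connecting bands. Let $\gamma_1$ bound a small disk $D$ which meets $K$ only in a cocore of the $\alpha$ band. The two points of $D\cap L$ are joined by an arc of $L_i\cap\partial T$ that runs once along the $\beta$ band. Tubing $D$ along this arc gives a punctured torus in $S^3\setminus L$ bounded by $\gamma_1$. It has a basis consisting of a meridian of $L_i$ and a curve whose class is $\pm y$ modulo $e_i$.

Choose a knot $\gamma_2$ in $S^3\setminus(K\cup D)$ representing a product of commutators of meridians whose exponents are the coefficients of $B$. By a homotopy in $S^3\setminus K$, push it across $\gamma_1$ so that it meets $D$ exactly once, with a sign of our choosing. Now $\gamma_1$ is a meridian of $\gamma_2$, and both have linking number zero with every component of $L$ and of $U$.

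Zero surgery on $\gamma_1\cup\gamma_2$ gives $S^3$ again. Let $L'$ be the image of $L$. A regular neighborhood of $\gamma_2\cup D$ is a solid torus which misses $U$ and is unchanged rel boundary by the surgery, so $U$ remains an unlink. The linking numbers of the cores with $U$ are also unchanged. Hence $L'$ is a model link for the same list.

Take a system of disks for $L$ in $X_k$ and attach zero-framed 2-handles along $\gamma_1$ and $\gamma_2$. This gives a system of disks for $L'$ in $X_{k+1}$. The new hyperbolic pair is represented by the cores of the handles, capped off by the punctured torus and by the singular surface which expresses $\gamma_2$ as a product of commutators. On these classes $u\cup w$ takes the values $\pm e_i\wedge y$ and $\pm B$. So $Q_{L'}=Q_L\pm(e_i\wedge y)B$. Changing the sign of the point $\gamma_2\cap D$ changes the sign in this formula.
\end{proof}

A \emph{book} is a graph consisting of an edge $ab$, its \emph{spine}, and the edges $ax$ and $bx$ for all $x$ in a nonempty set $P$ of further vertices, its \emph{pages}. It has $2|P|+1$ edges, and we call $|P|+1$ its \emph{cost}.

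\begin{proposition}\label{prop: books}
Let $H$ be a graph on $\{1,\dots,n\}$ which is a union of books of total cost $g$. There is a quadratic expression $Q_0$ in the $p_{ij}$ with the following property. For any integral alternating forms $B_e$, indexed by the edges of $H$, there is a stably slice $n$-component link $L$ with smooth 4-genus at most $g$ and
\[Q_L=Q_0+\sum_{e\in H}p_eB_e.\]
\end{proposition}
\begin{proof}
For each book, list the triple $(a;\sum_{x\in P}e_x,e_b)$ and the triples $(x;e_a,e_b)$ for $x\in P$. Let $L^0$ be a model link for this list in which all cores have self-linking number zero. By \eqref{eqn: v and t}, each page contributes $1$ to $t_{a;xb}$ and $-1$ to $t_{x;ba}$, so the first quantity in \eqref{eqn: invariants} vanishes. Each $q_i$ vanishes on all cores, and each $v_{ij}$ involves at most one core from each torus, so the other two vanish as well. By Theorem~\ref{thm: precise upper}, $L^0$ is stably slice.

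Put $Q_0=Q_{L^0}$. Up to sign, each of $p_{ab}$, $p_{ax}$ and $p_{bx}$ is one of the forms $e_i\wedge z$ of Lemma~\ref{lem: reroute}. Apply that lemma once for each edge of $H$.
\end{proof}

The smallest book already shows the method at work.

\begin{example}
Let $n=3$ and let $H$ be a triangle, which has cost 2. For a large integer $C$, taking $B_e=Cp_e$ makes $Q_L$ a positive definite form in $(p_{12},p_{13},p_{23})$. Every real value of this triple comes from some real $(u,w)$. If $Q_L=A_1B_1+A_2B_2$, then $Q_L$ would vanish at a nonzero solution of $A_1=A_2=0$. So $g_4(L)\le2$ and $\sn(L)\ge3$.
\end{example}

\subsection{The proof of Theorem~\ref{thm: main}}
For larger $n$, the difficulty is that products of alternating forms can be rewritten using the Pl\"ucker relations $p_{ij}p_{kl}-p_{ik}p_{jl}+p_{il}p_{jk}=0$. There is one relation for each set of four vertices, and it has one term for each perfect matching of that set. Let $c(H)$ be the number of 4-vertex sets for which all three perfect matchings contain an edge of $H$. Equivalently, these are the sets that contain a triangle or a three-edge star of $H$. Put $N=\binom n2$.

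\begin{theorem}\label{thm: graph}
Let $H$ be a graph on $\{1,\dots,n\}$ with $r$ edges, and let $Q_0$ be a polynomial in $(u,w)$. Suppose that, for all integral alternating forms $B_e$, the polynomial $Q_0+\sum_{e\in H}p_eB_e$ is a sum of $k$ products of two alternating forms. Then
\[2k\ge\frac{2\ell}{3}-\frac{\ell^2}{2N}\qquad\text{for every integer $\ell$ with}\quad 0\le\ell\le2r-\frac{r^2+c(H)}{N}.\]
\end{theorem}

We first deduce Theorem~\ref{thm: main} from this.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Theorem~\ref{thm: upper} gives $D_n\le n^2$. Adding a split unknot changes neither invariant, so $D_n$ is nondecreasing, and Theorem~\ref{thm: double} gives $D_n\ge\lfloor n/2\rfloor$.

Now let $n=32s$. Divide the vertices into eight blocks of size $4s$. In each block choose $s$ disjoint spines, and give each of them the remaining $2s$ vertices of the block as pages. The union $H$ of these books has $r=32s^2+8s$ edges and total cost $16s^2+8s$. Every three-edge star lies in a block, and there are only $16s^2$ triangles. So for large $s$,
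\[c(H)\le8\binom{4s}{4}+16s^2n\le86s^4.\]
Since $N=512s^2-16s$ and $64-(1024+86)/512>61$, we may take $\ell=61s^2$ in Theorem~\ref{thm: graph} when $s$ is large. Since $122/3-61^2/1024>37$, its conclusion then gives $2k>37s^2$.

By Proposition~\ref{prop: Q}, one of the links of Proposition~\ref{prop: books} therefore has $\sn(L)>37s^2/2$, even in the locally flat category. Thus $D_{32s}>5s^2/2-8s$. For general $n$ take $s=\lfloor n/32\rfloor$, and note that $5/2048>1/500$.
\end{proof}

It remains to prove Theorem~\ref{thm: graph}. Let $\A$ be the $N$-dimensional space of complex alternating forms. For a subspace $S\subset\A$, let $S\A$ be the span of the polynomials $AB$ with $A\in S$ and $B\in\A$. For a graph $G$, let $S_G$ be the span of the $p_e$ with $e\in G$.

\begin{lemma}\label{lem: count}
If $G$ has $\ell$ edges, then $\dim S_G\A=\ell N-\binom\ell2-c(G)$. Every $\ell$-dimensional subspace $S\subset\A$ satisfies $\dim S\A\ge\frac23\ell N-\frac12\ell^2$.
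\end{lemma}
\begin{proof}
There are $\ell N-\binom\ell2$ monomials $p_ep_{e'}$ involving an edge of $G$. The Pl\"ucker relations span all linear relations among quadratic monomials in the $p_e$, and no monomial appears in two of them. Exactly $c(G)$ of them involve only the monomials just counted. This proves the first claim.

Multiplying $u_i$ and $w_i$ by $\tau^{2^i}$ scales the $p_{ij}$ by distinct powers of $\tau$ and preserves $\dim S\A$. As $\tau\to0$, the subspace $S$ converges to $S_G$ for some graph $G$ with $\ell$ edges. Rank is lower semicontinuous, so $\dim S\A\ge\dim S_G\A$. Every set counted by $c(G)$ contains at least three edges of $G$, and every edge lies in at most $N$ sets of four vertices. Hence $c(G)\le\ell N/3$, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: graph}]
We use the tangent space argument behind Terracini's lemma. For $z=(A_1,B_1,\dots,A_k,B_k)\in\A^{2k}$, put $\Phi(z)=\sum_sA_sB_s$, and let $S_z$ be the span of the entries of $z$. The polynomials in the hypothesis are Zariski dense in the affine space $Y=Q_0+S_H\A$. So some irreducible component of $\Phi^{-1}(Y)$ dominates $Y$. By generic smoothness, this component has a dense open subset $Z$ on which $\Phi\colon Z\to Y$ is a submersion. After shrinking $Z$, we may assume that $\dim(S_z+S_H)$ has a constant value $r+t$ on it.

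For $z\in Z$, the polynomial $\Phi(z)$ is a quadratic expression in the elements of an $(r+t)$-dimensional subspace containing $S_H$. Such subspaces form a Grassmannian of dimension $t(N-r-t)$. Since $\Phi(Z)$ is dense in $Y$,
\[\dim Y\le t(N-r-t)+\binom{r+t+1}{2}\le tN+\binom{r+1}{2}.\]
By Lemma~\ref{lem: count}, $\dim Y=rN-\binom r2-c(H)$. Thus $t\ge r-(r^2+c(H))/N$, and so $r+t\ge\ell$.

The derivative of $\Phi$ at $z$ sends $(\dot A_s,\dot B_s)_s$ to $\sum_s(\dot A_sB_s+A_s\dot B_s)$, which lies in $S_z\A$. For $z\in Z$ its image contains $S_H\A$. Therefore $(S_z+S_H)\A=S_z\A$, and this space has dimension at most $2kN$. Applying Lemma~\ref{lem: count} to an $\ell$-dimensional subspace of $S_z+S_H$ gives $2kN\ge\frac23\ell N-\frac12\ell^2$, as claimed.
\end{proof}

\end{document}
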